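\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}
\title[Modules generated by Gelfand-Zeitlin characters]
{Bases and composition factors of modules generated by Gelfand-Zeitlin characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be an orthogonal Gelfand-Zeitlin algebra and $\Gamma$ its
Gelfand-Zeitlin subalgebra. Each character of $\Gamma$ generates a
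$U$-submodule of $\Gamma^*$, whose simple top is the canonical module of
Early, Mazorchuk and Vishnyakova. We construct an explicit basis of this
submodule for every character, with no genericity assumption. We determine
all inclusions between these modules, give a necessary and sufficient
condition for their simplicity, and show that their composition
multiplicities are values of Kazhdan-Lusztig polynomials.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The ground field throughout is $\CC$. The centers of the enveloping algebras of
\begin{displaymath}
\mathfrak{gl}_1\subset\mathfrak{gl}_2\subset\dots\subset\mathfrak{gl}_n
\end{displaymath}
generate a commutative subalgebra $\Gamma$ of $U(\mathfrak{gl}_n)$. Modules
which are locally finite over $\Gamma$ are known as {\em Gelfand-Zeitlin
modules}, see \cite{DFO}. If the rows of a Gelfand-Zeitlin tableau are allowed
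to have arbitrary lengths, then $U(\mathfrak{gl}_n)$ is replaced by an
{\em orthogonal Gelfand-Zeitlin algebra} $U$, see \cite{Ma}.

Early, Mazorchuk and Vishnyakova showed in \cite{EMV} that $U$ acts on
$\Gamma$, and hence on $\Gamma^*$. The character of $\Gamma$ given by a complex
tableau $p$ therefore generates a module $N_p\subset\Gamma^*$. This module has
a unique simple quotient $L_p$, the {\em canonical module}. The main results of
\cite{EMV} concern a module $M\subset\Gamma^*$ which contains $N_p$ for all $p$
in one class modulo integral shifts. By \cite[Theorem~10]{EMV}, it has a basis
given by divided difference operators, see also \cite{RZ}. By
\cite[Theorem~11]{EMV}, it is simple if no two entries in adjacent rows of $p$
differ by an integer. Under this hypothesis $L_p=N_p=M$, so all three modules
are known explicitly. The hypothesis excludes, in particular, all integral
characters.

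These constructions, and the sufficient condition for simplicity, were extended
to wider classes of algebras in \cite{Ha,FGRZ1,MV}. Without the hypothesis, the
following is known. For $\mathfrak{gl}_n$ and regular $p$, a basis of $N_p$ is
given in \cite{FGR}. For $\mathfrak{gl}_n$ and any $p$, it is shown in
\cite{FGRZ2} that $M$ has simple socle. That paper describes the characters at
which the socle has the largest possible multiplicity, and shows that the socle
need not be spanned by a part of the basis of $M$. Simple Gelfand-Zeitlin
modules were classified in \cite{KTWWY,We1} by means of KLRW algebras and
perverse sheaves, see also \cite{We2}. Silverthorne and Webster \cite{SW} proved
that every simple Gelfand-Zeitlin $\mathfrak{gl}_n$-module is canonical. They
gave algorithms which decide when two canonical modules are isomorphic and
which compute their Gelfand-Zeitlin multiplicities, and they constructed bases
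of generalized $\Gamma$-eigenvectors in Verma modules.

Here we remove the hypothesis of \cite[Theorem~11]{EMV} and describe $N_p$ for
every $U$ and every $p$. A greedy rule splits the positions of $p$ into
{\em chains} which run through consecutive rows. Our main result,
Theorem~\ref{thmbasis}, gives a basis of $N_p$ indexed by those integral shifts
of $p$ that are weakly increasing along each chain. Each basis vector is given
by an explicit product of divided difference operators and linear forms, and is
a generalized $\Gamma$-eigenvector. Thus the multiplicity of any character in
$N_p$ is a number of tableaux. The module $M$ is the case in which every chain
has one element.

Theorem~\ref{thmincl} determines all inclusions between the modules $N_p$.
Theorem~\ref{thmsimple} says that $N_p$ is simple if and only if its chains are
{\em unlinked}. In particular, we obtain an explicit basis and all
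Gelfand-Zeitlin multiplicities of the simple socle of every module $M$. Under
the hypothesis of \cite[Theorem~11]{EMV}, all chains have one element and are
unlinked for trivial reasons. Theorem~\ref{thmKL} describes what happens when
simplicity fails: each multiplicity $[N_p:L_q]$, and in particular each
$[M:L_q]$, is the value at $1$ of a Kazhdan-Lusztig polynomial of type $A$. This
gives a character formula for all $L_q$, though not a basis in each of them.
Along the way, Corollary~\ref{corgamma} answers a question from
\cite[Subsection~3.2]{EMV}: the quotient of $\Gamma$ by any maximal ideal of the
center of $U$ is a simple module.

Several ideas are borrowed. Chains and linkage are versions of Zelevinsky's
segments and their linkage \cite{Ze1}, and the greedy rule computes a generic
extension in the sense of \cite{Re}. Our tableaux are essentially shuffles of
segments, which also index bases of the induced modules over KLRW algebras used
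in \cite{SW}. What has to be proved is that the concrete submodule $N_p$ of
$\Gamma^*$ is this large. This is analogous to the embedding of standard modules
of $p$-adic $GL_n$ into the Whittaker space \cite{JS}, and to the surjectivity
theorem for the cohomology of quiver Grassmannians in \cite{CEFF}. The passage to
non-symmetric polynomials follows the flag orders of \cite{We1}, the deformation
to a finite set of points is in the spirit of \cite{GP}, and the proof of
Theorem~\ref{thmKL} follows the method of \cite[Chapter~8]{CG}.

Section~\ref{s2} fixes notation and introduces chains. Section~\ref{s3} explains
how to move the entries of a tableau inside a submodule of $\Gamma^*$. The basis
and its consequences are in Section~\ref{s4}. These three sections are
elementary. Section~\ref{s5}, on composition multiplicities, also uses a theorem
of Webster.

\section{Orthogonal Gelfand-Zeitlin algebras and tableaux}\label{s2}

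\subsection{Setup}\label{s2.1}

Fix positive integers $\lambda_1,\dots,\lambda_k$, where $k\geq 2$. Let $I$ be a
set of {\em positions}, divided into {\em rows} $I_1,\dots,I_k$ with
$|I_i|=\lambda_i$. We write $i_a$ for the number of the row containing $a$, call
$I_k$ the {\em top row} and set $I^\circ=I\setminus I_k$. The standard basis of
$\CC^I$ is denoted $\{e_a\}$.

Let $R=\CC[x_a:a\in I]$ and let $R_+$ be the ideal generated by the variables.
Let $G$ be the group of permutations of $I$ which preserve each row, and put
$\Gamma=R^G$. For $a\in I^\circ$, define $\varphi_a$ by
$(\varphi_af)(x)=f(x+e_a)$. For $i<k$ and $a\in I_i$, set
\begin{displaymath}
Y_a^{\pm}=\prod_{b\in I_{i\pm1}}(x_a-x_b)\,\varphi_a^{\pm1},\qquad
\Delta_a=\prod_{b\in I_i\setminus\{a\}}(x_a-x_b),\qquad
X_i^{\pm}=\sum_{a\in I_i}\Delta_a^{-1}Y_a^{\pm},
\end{displaymath}
where $I_0=\varnothing$. The {\em orthogonal Gelfand-Zeitlin algebra} $U$ is the
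algebra of operators on rational functions generated by all $X_i^\pm$ and by
multiplications with elements of $\Gamma$. If $\lambda_i=i$ for all $i$, then
$U\cong U(\mathfrak{gl}_k)$, see \cite{Ma}. For different $a,b$ in one row, we
have the {\em divided difference operator}
$\partial_{a,b}=(x_a-x_b)^{-1}(\mathrm{id}-(a,b))$ on $R$.

\subsection{Canonical modules}\label{s2.2}

By \cite[Proposition~1]{EMV}, the algebra $U$ preserves $\Gamma$. So the dual
space $\Gamma^*$ is a right $U$-module under composition. For a module $N$ and a
character $\chi$ of $\Gamma$, let $N(\chi)$ be the subspace of vectors killed by
a power of $\ker\chi$. We call $N$ a {\em Gelfand-Zeitlin module} if it is the
sum of these subspaces.

For $p\in\CC^I$, let $\ev_p\in R^*$ be evaluation at $p$ and let
$\chi_p\in\Gamma^*$ be its restriction. Put $N_p=\chi_p\circ U$. A functional
killed by $\ker\chi_p$ vanishes on $\ker\chi_p$ and so is a multiple of $\chi_p$.
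Hence, for any submodule $N\subset\Gamma^*$,
\begin{equation}\label{eqsocle}
N(\chi_p)\neq0\quad\Longleftrightarrow\quad\chi_p\in N
\quad\Longleftrightarrow\quad N_p\subset N.
\end{equation}
The module $N_p$ is a Gelfand-Zeitlin module, see \cite{EMV} or
Proposition~\ref{propupper} below. By \eqref{eqsocle}, it has a unique simple
quotient $L_p$, and $L_p(\chi_p)\cong N_p(\chi_p)$.

\subsection{Tableaux}\label{s2.3}

Fix $v\in\CC^I$ such that $v_a-v_b\in\ZZ$ only when $v_a=v_b$. Fix also integers
$z_a$, for $a\in I_k$. A {\em tableau} is an element of
\begin{displaymath}
\cT=\{T\in\ZZ^I\,:\,T_a=z_a\text{ for all }a\in I_k\}.
\end{displaymath}
Every point of $\CC^I$ has the form $v+T$, for suitable $v$, $z$ and $T$, so
nothing is lost by fixing $v$ and $z$. From now on, we write $\chi_T$, $N_T$ and
$L_T$ for $\chi_{v+T}$, $N_{v+T}$ and $L_{v+T}$. Inequalities between tableaux
are understood entrywise.

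The {\em color} of $a\in I$ is the pair $(i_a,v_a)$. We write $a\sim b$ if $a$
and $b$ have the same color, and $a\to b$ if $i_b=i_a+1$ and $v_a=v_b$. Let $W$
be the group of color preserving permutations of $I$ which fix $I_k$ pointwise.
Then $\chi_S=\chi_T$ if and only if $S\in WT$.

The module $M\subset\Gamma^*$ of \cite[Theorem~10]{EMV} which corresponds to
$v+\cT$ is the sum of the spaces $M(\chi_T)$, for $T\in\cT$, and
$\dim M(\chi_T)=|WT|$. The hypothesis of \cite[Theorem~11]{EMV} says that there
is no pair $a\to b$.

\subsection{Chains}\label{s2.4}

A {\em chain} is a sequence $a_1\to a_2\to\dots\to a_r$, where $r\geq1$. A
{\em decomposition} $\fm$ is a partition of $I$ into chains. We denote by $a^+$
and $a^-$ the successor and the predecessor of $a$ in its chain, when they
exist. Set
\begin{displaymath}
\cT(\fm)=\{T\in\cT\,:\,T_a\leq T_{a^+}\text{ whenever $a^+$ exists}\}.
\end{displaymath}

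Let $H$ be an integer with $H\geq z_a$ for all $a\in I_k$. The {\em height} of a
chain with last element $b$ is $z_b$ if $b\in I_k$, and $H+k-i_b$ otherwise. Let
$h=h^\fm\in\cT(\fm)$ be the tableau whose entry $h_a$ is the height of the chain
containing $a$. Equalities and inequalities between heights do not depend on
$H$, and we will take $H$ as large as needed. The following properties are
immediate.
\begin{enumerate}[(H1)]
\item We have $h_a\leq H+k-i_a$ for all $a$. If $a\in I^\circ$ has no successor,
then equality holds, and so $h_a>h_b$ whenever $a\to b$.
\item If $T\in\cT(\fm)$ and $T_a\leq H+k-i_a$ for all $a$, then $T\leq h$.
\end{enumerate}

Given $w\in\cT$, we build a decomposition as follows.
\begin{itemize}
\item List the positions so that the entries $w_a$ weakly decrease and, among
positions with the same entry, the row numbers weakly decrease.
\item Go through the list. On reaching $a$, consider the chains built so far
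whose first element $b$ satisfies $a\to b$. If there are such chains, put $a$ in
front of one of smallest height. Otherwise start a new chain $\{a\}$.
\end{itemize}
Ties may be broken arbitrarily. Any decomposition $\fm$ obtained in this way is
called {\em adapted} to $w$. Note that then $w\in\cT(\fm)$, and that the height
of a chain does not change during the process.

\begin{lemma}\label{lemall}
Every decomposition $\fm$ is adapted to $h^\fm$.
\end{lemma}

\begin{proof}
Assume that the chains built before reaching $a$ are final parts of chains of
$\fm$. They all have height at least $h_a$. If $a^+$ exists, then it precedes $a$
in the list and begins a chain of height $h_a$, which we may choose. Otherwise,
by (H1), no $b$ with $a\to b$ precedes $a$, and a new chain is started.
\end{proof}

\section{Action on arbitrary polynomials and its consequences}\label{s3}

\subsection{Changing one entry}\label{s3.1}

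For $T\in\cT$, let $\tau_T$ be the automorphism of $R$ given by
$(\tau_Tf)(x)=f(x+v+T)$. For a submodule $N\subset\Gamma^*$, set
\begin{displaymath}
\widetilde N=\{\psi\in R^*\,:\,(\psi\circ g)|_\Gamma\in N\text{ for all }g\in R\},
\end{displaymath}
where a polynomial stands for the operator of multiplication with it. Let
$\cD_T=\cD_T(N)$ be the space of all $\psi\in R^*$ which vanish on some power of
$R_+$ and satisfy $\psi\circ\tau_T\in\widetilde N$. If $\psi\in\cD_T$, then
$(\psi\circ\tau_T)|_\Gamma\in N(\chi_T)$, because $\tau_T(\ker\chi_T)\subset R_+$.
Also, $\ev_0\in\cD_T$ if and only if $\chi_T\in N$.

\begin{lemma}\label{lemlocal}
Let $\psi\in\cD_T$ and $a\in I^\circ$.
\begin{enumerate}[$($a$)$]
\item If $b\sim a$, $b\neq a$ and $T_b=T_a$, then
$\psi\circ\partial_{a,b}\in\cD_T$.
\item We have
\begin{displaymath}
\psi\circ\prod_{b:\,a\to b,\ T_b=T_a}(x_a-x_b)\in\cD_{T+e_a},\qquad
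\psi\circ\prod_{b:\,b\to a,\ T_b=T_a}(x_a-x_b)\in\cD_{T-e_a}.
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\widetilde N$ and $\cD_T$ are stable under composition with
multiplications. The space $\widetilde N$ is stable under $\partial_{a,b}$, since
$\partial_{a,b}(gf)=\partial_{a,b}(g)f$ for $f\in\Gamma$. In the situation of (a),
the operators $\partial_{a,b}$ and $\tau_T$ commute. This proves (a).

Next we show that $\widetilde N$ is stable under $Y_a^\pm$. Let $i=i_a$ and
$r\geq0$. Choose a polynomial $q$ with $q(s\pm1)-q(s)=s^r$. The commutator of
$X_i^\pm$ with $\sum_{b\in I_i}q(x_b)$ is
\begin{displaymath}
X_{i,r}^\pm=\sum_{b\in I_i}x_b^r\Delta_b^{-1}Y_b^\pm\in U.
\end{displaymath}
Write $\prod_{b\in I_i\setminus\{a\}}(s-x_b)=\sum_rg_rs^r$, where $g_r\in R$.
Then $Y_a^\pm=\sum_rg_rX_{i,r}^\pm$. For $\phi\in\widetilde N$ and $g\in R$, we get
\begin{displaymath}
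(\phi\circ Y_a^\pm\circ g)|_\Gamma=
\sum_r\big(\phi\circ\varphi_a^{\pm1}(g)g_r\big)|_\Gamma\circ X_{i,r}^\pm\in N,
\end{displaymath}
as required.

Finally, $\tau_T\circ Y_a^\pm=gQ\circ\tau_{T\pm e_a}$, where $Q$ is the
corresponding product in (b) and $g\in R$ satisfies $g(0)\neq0$. Let $g'$ be
inverse to $g$ modulo a power of $R_+$ on which $\psi$ vanishes. Then
$\psi\circ Q\circ\tau_{T\pm e_a}=\psi\circ g'\circ\tau_T\circ Y_a^\pm$ lies in
$\widetilde N$. This proves (b).
\end{proof}

\begin{corollary}\label{cormove}
Let $T\in\cT$ and $a\in I^\circ$. Let $\mu$ be the number of positions $b\sim a$,
including $a$, such that $T_b=T_a$.
\begin{enumerate}[$($a$)$]
\item If $\mu>|\{b:a\to b,\ T_b=T_a\}|$, then $N_{T+e_a}\subset N_T$.
\item If $\mu>|\{b:b\to a,\ T_b=T_a\}|$, then $N_{T-e_a}\subset N_T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b_1,\dots,b_l$ be the elements of the set in question. Choose distinct
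positions $a_1,\dots,a_l$, different from $a$, with the same color and entry as
$a$. Put
\begin{displaymath}
D=\partial_{a,a_1}\circ\dots\circ\partial_{a,a_l}\circ\prod_{j=1}^l(x_a-x_{b_j}).
\end{displaymath}
By Lemma~\ref{lemlocal}, we have $\ev_0\circ D\in\cD_{T\pm e_a}(N_T)$. The operator
$\partial_{a,a_j}$ sends a monic polynomial in $x_a$ of degree $j$, whose
coefficients do not involve $x_{a_j}$, to a monic polynomial of degree $j-1$.
Hence $D(1)=1$. As $D$ is homogeneous of degree zero, $\ev_0\circ D=\ev_0$.
Therefore $\chi_{T\pm e_a}\in N_T$.
\end{proof}

\subsection{Reduction to the tableau of heights}\label{s3.2}

\begin{proposition}\label{propnormal}
Let $\fm$ be adapted to $w$, and let $H\geq w_a$ for all $a$. Then
$N_w=N_{h^\fm}$.
\end{proposition}

\begin{proof}
By (H2), we have $w\leq h$. We raise the entries from $w_a$ to $h_a$, one
position at a time, in the order of the list used to build $\fm$. Consider the
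turn of $a\in I^\circ$. Let $T^n$ be the tableau with entry $n$ at $a$, entries
$h_b$ at the earlier positions $b$, and entries $w_b$ at the later ones. It
suffices to show that $N_{T^n}=N_{T^{n+1}}$ for $w_a\leq n<h_a$.

Suppose that $a\to b$ and $T^n_b=n$. A later position in a higher row has entry
less than $w_a$. So $b$ is earlier than $a$ and $h_b=n<h_a$. If $b$ were the first
element of its chain when $a$ is reached, then $a$ would join a chain of height at
most $n$. Hence $b^-$ exists and is earlier than $a$, and its entry is $n$. The
injection $b\mapsto b^-$ misses $a$, so Corollary~\ref{cormove}(a) gives
$N_{T^{n+1}}\subset N_{T^n}$.

Suppose that $b\to a$ and $T^{n+1}_b=n+1$. As $n+1>w_a$, the position $b$ is
earlier than $a$ and $h_b=n+1\leq h_a$. By (H1), the successor $b^+$ exists. It is
earlier than $b$, and its entry is $n+1$. The injection $b\mapsto b^+$ misses
$a$, so Corollary~\ref{cormove}(b) gives $N_{T^n}\subset N_{T^{n+1}}$.
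\end{proof}

\subsection{An upper bound for multiplicities}\label{s3.3}

Given a decomposition $\fm$, number its chains by distinct integers so that the
height is a weakly increasing function of the number. Let $c_a$ be the number of
the chain containing $a$. This defines a point $c\in\ZZ^I$ whose coordinates in
each row are distinct.

\begin{proposition}\label{propupper}
Let $w\in\cT(\fm)$. Then $N_w$ is a Gelfand-Zeitlin module and, for every
character $\chi$ of $\Gamma$, we have
$\dim N_w(\chi)\leq|\{T\in\cT(\fm):\chi_T=\chi\}|$.
\end{proposition}

\begin{proof}
For $t\in\CC$, let $\chi_{T,t}\in\Gamma^*$ be evaluation at $v+T+tc$. Call $t$
{\em general} if no $\Delta_a$ vanishes at any of these points. This excludes
countably many values. For general $t$, the functional $\chi_{T,t}\circ X_i^\pm$
is a linear combination of the $\chi_{T\pm e_a,t}$, where $a\in I_i$. If
$T\in\cT(\fm)$ but $T\pm e_a\notin\cT(\fm)$, then $T_a=T_{a^\pm}$. In this case the
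factor $x_a-x_{a^\pm}$ of $Y_a^\pm$ vanishes at $v+T+tc$, and the corresponding
term is absent.

Consequently, given $\theta_1,\dots,\theta_d\in U$, there is a finite set
$J\subset\cT(\fm)$ such that, for all general $t$, each $\chi_{w,t}\circ\theta_j$
lies in the span of $\{\chi_{T,t}:T\in J\}$. For $f\in\Gamma$, the functional
\begin{displaymath}
\chi_{w,t}\circ\theta_j\circ\prod_{T\in J}\big(f-\chi_{T,t}(f)\big)
\end{displaymath}
is thus zero for general $t$. Its value on any element of $\Gamma$ is polynomial
in $t$, so it is zero for $t=0$. Hence every $f$ acts locally finitely on $N_w$.
As $\Gamma$ is finitely generated, $N_w$ is a Gelfand-Zeitlin module.

Now assume that the $\chi_w\circ\theta_j$ are linearly independent elements of
$N_w(\chi)$. For each $T\in J$ with $\chi_T\neq\chi$, choose $f_T\in\Gamma$ with
$\chi_T(f_T)\neq\chi(f_T)$. Let $g_t$ be the product of $f_T-\chi_{T,t}(f_T)$ over
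these $T$. Then $g_0$ acts injectively on $N_w(\chi)$. So the $d$ functionals
$\chi_{w,t}\circ\theta_j\circ g_t$ are linearly independent for $t=0$, and hence
for all but finitely many $t$. For general $t$, they lie in the span of those
$\chi_{T,t}$ for which $T\in J$ and $\chi_T=\chi$. This gives the bound.
\end{proof}

\section{Bases and simplicity}\label{s4}

\subsection{Operators attached to tableaux}\label{s4.1}

Fix a decomposition $\fm$, with $h$ and $c$ as above, and any total order on the
set of coordinates of $v$. Let $T\in\cT(\fm)$. Define a total order $\prec$ on
$I$, depending on $T$, by comparing the quadruples $(T_a,i_a,v_a,c_a)$
lexicographically. For $a\in I^\circ$, set
\begin{align*}
B(a)&=\{b\,:\,b\to a,\ T_b>T_a,\ h_b\leq h_a\},\\
C(a)&=\{b\,:\,b\sim a,\ T_b>T_a,\ c_b<c_a,\text{ and }T_{b^-}\leq T_a
\text{ if $b^-$ exists}\},\\
A(a)&=C(a)\sqcup\{b^+:b\in B(a)\}.
\end{align*}
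Elements of $B(a)$ have successors by (H1). Each $b\in A(a)\cup B(a)$ satisfies
$T_b>T_a$ and $h_b\leq h_a$, and does not lie on the chain of $a$. Define
\begin{equation}\label{eqD}
D_a=\prod_{n}\Bigg(\prod_{b\in A(a),\,h_b=n}\partial_{a,b}\ \circ
\prod_{b\in B(a),\,h_b=n}(x_a-x_b)\Bigg),\qquad
D_T=\prod_{a\in I^\circ}D_a.
\end{equation}
These are compositions of operators on $R$. From left to right, the integer $n$
decreases, the $\partial_{a,b}$ are taken with $c_b$ decreasing, and the positions
$a$ increase with respect to $\prec$. The operator $D_T$ does not depend on $H$.
It is homogeneous of degree $-d(T)$, where $d(T)=\sum_{a\in I^\circ}|C(a)|$. Put
\begin{displaymath}
\beta_T=(\ev_0\circ D_T\circ\tau_T)|_\Gamma\in\Gamma^*.
\end{displaymath}

\subsection{Construction of the basis}\label{s4.2}

\begin{theorem}\label{thmbasis}
Let $w\in\cT$ be arbitrary and let $\fm$ be adapted to $w$. Then
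$\{\beta_T:T\in\cT(\fm)\}$ is a basis of $N_w$, and $\beta_T\in N_w(\chi_T)$. In
particular, for all $S\in\cT$,
\begin{displaymath}
\dim N_w(\chi_S)=|WS\cap\cT(\fm)|.
\end{displaymath}
\end{theorem}

\begin{proof}
{\bf Step~1.} We show that $\beta_T\in N_w(\chi_T)$.

Take $H$ at least as large as all entries of $w$ and $T$. Then $T\leq h$ by (H2),
and $\ev_0\in\cD_h(N_w)$ by Proposition~\ref{propnormal}. We lower the entries from
$h_a$ to $T_a$, one position at a time, in the order $\prec$, and carry the
functional along by Lemma~\ref{lemlocal}.

Suppose that it is the turn of $a$ and that its current entry is $n$, where
$T_a<n\leq h_a$. A position $b\prec a$ has current entry $T_b\leq T_a<n$, and a
position $b\succ a$ has current entry $h_b$. By Lemma~\ref{lemlocal}(a), we may
compose our functional with all $\partial_{a,b}$ such that $b\in A(a)$ and $h_b=n$.
For $b\to a$, the condition $b\succ a$ means $T_b>T_a$. So the positions $b\to a$
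with current entry $n$ are exactly the $b\in B(a)$ with $h_b=n$. By
Lemma~\ref{lemlocal}(b), we may compose with the corresponding factors $x_a-x_b$
and lower the entry of $a$ to $n-1$.

All $b\in A(a)\cup B(a)$ satisfy $T_a<h_b\leq h_a$, so the turn of $a$ produces
exactly $D_a$. At the end we get $\ev_0\circ D_T\in\cD_T(N_w)$, as required.

By Proposition~\ref{propupper}, it remains to fix $S\in\cT$ and to prove that the
$\beta_T$ with $T$ in the set $Z=WS\cap\cT(\fm)$ are linearly independent.

{\bf Step~2.} Let $T\in Z$. We expand $\ev_c\circ D_T$.

For $y\in Wc$ and the factors which occur in $D_T$, we have
\begin{displaymath}
\ev_y\circ\partial_{a,b}=\frac{\ev_y-\ev_{(a,b)y}}{y_a-y_b},\qquad
\ev_y\circ(x_a-x_b)=(y_a-y_b)\ev_y.
\end{displaymath}
Reading $D_T$ from left to right and choosing, in each $\partial_{a,b}$, either the
identity or the transposition, we write $\ev_c\circ D_T$ as a sum of terms. Each
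term is a multiple of some $\ev_y$, where $y\in Wc$. The term without
transpositions is $\ev_c$ multiplied by
\begin{displaymath}
\prod_{a\in I^\circ}\frac{\prod_{b\in B(a)}(c_a-c_b)}{\prod_{b\in A(a)}(c_a-c_b)}\neq0.
\end{displaymath}
Consider any other non-zero term, with final point $y=\sigma c$, where
$\sigma\in W$. We claim:
\begin{enumerate}[(i)]
\item $y$ is lexicographically smaller than $c$, the coordinates being read in the
order $\prec$;
\item $\sigma^{-1}T\in Z$.
\end{enumerate}

To prove (i), let $a$ be the first position such that a transposition is chosen
in $D_a$, and let $(a,b)$ be the last transposition chosen in $D_a$. Any operator
$D_{a'}$ involves only positions $\succeq a'$, and $\partial_{a,b}$ occurs in $D_a$
once. Hence $y$ agrees with $c$ before $a$, and $y_a=c_b$. Assume that
$b\notin C(a)$. Then $b^-\in B(a)$, and the factor $x_a-x_{b^-}$ stands to the right
of $\partial_{a,b}$ in $D_a$. It evaluates to $c_b-c_{b^-}=0$, a contradiction.
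So $b\in C(a)$ and $y_a=c_b<c_a$.

To prove (ii), follow the current point $y'$ of our term together with the current
tableau $T'$ of Step~1. At the start, $(y',T')=(c,h)$ has the following property:
\begin{equation}\label{eqmono}
\text{if }b\to a\text{ and }y'_b=y'_a,\text{ then }T'_b\leq T'_a.
\end{equation}
Each transposition lies in $W$ and fixes the current tableau, so it preserves
\eqref{eqmono}. Lowering the entry of $a$ by one can destroy \eqref{eqmono} only if
there is $b\to a$ with $y'_b=y'_a$ and $T'_b=T'_a$. But then the factor $x_a-x_b$
accompanies this lowering and the term is zero. Hence \eqref{eqmono} holds for
$(\sigma c,T)$, and so for $(c,\sigma^{-1}T)$. This is (ii).

{\bf Step~3.} We restate Step~2 in terms of symmetric polynomials.

For $T\in WS$, the {\em cell} of $T$ with label $(\kappa,n)$ is the set of positions
in $I^\circ$ of color $\kappa$ with entry $n$. Its size does not depend on $T$. For
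each label, take an alphabet of this size, and let $\Lambda$ be the ring of
polynomials which are symmetric in each alphabet. For $q\in\Lambda$, let $q^T\in R$
be obtained by substituting, for each alphabet, the variables $x_a$ from the
corresponding cell of $T$. Then $q^{\sigma T}(\sigma y)=q^T(y)$ for $\sigma\in W$.

For $T\in Z$, let $\omega(T)$ be the sequence $(c_a)_{a\in I^\circ}$, read in the
order $\prec$ defined by $T$. The cells divide it into consecutive increasing
blocks, whose labels, sizes and order do not depend on $T$. A position is
determined by its color and its chain, so $\omega(T)$ determines $T$. We write
$T'\sqsubset T$ if $\omega(T')$ is lexicographically smaller than $\omega(T)$.

For $y=\sigma c$ as in Step~2, the sequence $\omega(\sigma^{-1}T)$ is obtained from
$(y_a)_{a\in I^\circ}$ by sorting each block. Sorting does not increase a sequence
lexicographically, so $\sigma^{-1}T\sqsubset T$ by (i). Therefore there are scalars
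$\alpha_{T,T'}$ such that, for all $q\in\Lambda$,
\begin{equation}\label{eqtri}
(D_Tq^T)(c)=\sum_{T'\in Z,\ T'\sqsubseteq T}\alpha_{T,T'}\,q^{T'}(c),
\qquad\alpha_{T,T}\neq0.
\end{equation}

{\bf Step~4.} For each $T\in Z$, we construct $q_T\in\Lambda$ such that
\begin{equation}\label{eqtest}
\deg q_T\leq d(T),\qquad q_T^T(c)\neq0,\qquad
q_T^{T'}(c)=0\ \text{ for all }T'\in Z\text{ with }T'\sqsubset T.
\end{equation}
We use factorial Schur polynomials and their vanishing property, cf.~\cite{Ok}.
Let $K$ be a non-empty cell of $T$, with label $(\kappa,n)$. It is contained in
\begin{displaymath}
F=\{b\text{ of color }\kappa\,:\,T_b\geq n,\text{ and }T_{b^-}\leq n
\text{ if $b^-$ exists}\}.
\end{displaymath}
Let $\gamma_1<\gamma_2<\cdots$ be the numbers $c_b$, for $b\in F$, and let
$\gamma_{j_1}<\dots<\gamma_{j_r}$ be those with $b\in K$. Put
$g_j(s)=(s-\gamma_1)\cdots(s-\gamma_{j-1})$ and, in the alphabet $s_1,\dots,s_r$
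with label $(\kappa,n)$, put
\begin{displaymath}
q_K=\frac{\det\big(g_{j_l}(s_m)\big)_{l,m=1}^r}{\prod_{l<m}(s_m-s_l)}.
\end{displaymath}
This is a symmetric polynomial of degree at most $\sum_l(j_l-l)$. The latter number
equals $\sum_{a\in K}|C(a)|$, since $C(a)=\{b\in F\setminus K:c_b<c_a\}$ for $a\in K$.

Evaluate $q_K$ at $(\gamma_{j'_1},\dots,\gamma_{j'_r})$, where $j'_1<\dots<j'_r$. If
$j'=j$, then the matrix is triangular with non-zero diagonal, and the value is
non-zero. If $j'_t<j_t$ for some $t$, then the entries with $m\leq t\leq l$ vanish.
They form a block of size $(r-t+1)\times t$, so the value is zero.

Let $q_T$ be the product of all $q_K$. The first two conditions in \eqref{eqtest}
hold. Let $T'\sqsubset T$, and let $K'\neq K$ be the first cells at which $T'$ and
$T$ differ. The set $F$ consists of the positions of color $\kappa$ which are not in
an earlier cell, but whose predecessor, if it exists, is. Hence $F$ is the same for
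$T$ and $T'$, and $K'\subset F$. The sequence $j'$ given by $K'$ is lexicographically
smaller than $j$. So the factor $q_K^{T'}(c)$ is zero, which proves \eqref{eqtest}.

{\bf Step~5.} We prove linear independence.

Let $d$ be the maximum of $d(T)$ on $Z$. For $q\in\Lambda$, there is $f\in\Gamma$
such that $\tau_Tf-q^T\in R_+^{d+1}$ for all $T\in WS$. Indeed, the polynomial
$g=\tau_S^{-1}(q^S)$ is invariant under the stabilizer of $v+S$ in $G$. By the Chinese
remainder theorem, some polynomial agrees to order $d$ with $\sigma g$ at
$\sigma(v+S)$, for all $\sigma\in G$. Its average over $G$ is the required $f$.

Let $f_{T'}$ be such an element for $q_{T'}$. For $T,T'\in Z$, we have
\begin{displaymath}
\beta_T(f_{T'})=(D_Tq_{T'}^T)(0).
\end{displaymath}
If $d(T)>d(T')$, then this is zero for degree reasons. If $d(T)=d(T')$, then
$D_Tq_{T'}^T$ is a constant, so we may evaluate it at $c$ instead of $0$. By
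\eqref{eqtri} and \eqref{eqtest}, it is zero for $T\sqsubset T'$ and non-zero for
$T=T'$. Order $Z$ first by decreasing $d(T)$ and then by $\sqsubset$. The matrix
$(\beta_T(f_{T'}))$ is then triangular with non-zero diagonal. This completes the
proof.
\end{proof}

If all chains of $\fm$ have one element, then $\cT(\fm)=\cT$. The sets $B(a)$ are
empty, so only divided difference operators occur in \eqref{eqD}. In this case the
inclusion $N_{h^\fm}\subset M$ is an equality, by Lemma~\ref{lemall} and comparison
of multiplicities. Thus $M$ is one of the modules $N_w$, and it contains all the
others.

Here is an example in which the linear factors matter. Let $k=3$,
$I_1=\{a_1,a_2\}$, $I_2=\{b_1,b_2\}$, and let $v$ be $0$ on $I^\circ$ and $1/2$ on
$I_3$. For $w$ equal to zero on $I^\circ$, we get the chains $a_1\to b_1$ and
$a_2\to b_2$, which we number in this order. For
$(T_{a_2},T_{b_2},T_{a_1},T_{b_1})=(0,1,2,3)$, we have
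\begin{displaymath}
\ev_0\circ D_T=\ev_0\circ\partial_{a_2,a_1}\circ\partial_{b_2,b_1}\circ(x_{b_2}-x_{a_1})
=\ev_0\circ(\partial_{a_2,a_1}+\partial_{b_2,b_1}).
\end{displaymath}
The space $N_w(\chi_T)$ is spanned by $\beta_T$ and $\chi_T$, while
$\dim M(\chi_T)=4$.

Since $L_w(\chi_w)\cong N_w(\chi_w)$, Theorem~\ref{thmbasis} also gives the following.

\begin{corollary}\label{cortop}
For $\fm$ adapted to $w$, the images of the $\beta_T$, where $T\in Ww\cap\cT(\fm)$,
form a basis of $L_w(\chi_w)$.
\end{corollary}

\subsection{Inclusions}\label{s4.3}

For decompositions $\fm$ and $\fn$, write $\fn\trianglelefteq\fm$ if
$\sigma h^\fn\leq h^\fm$ for some $\sigma\in W$. To check this, one sorts the heights
within each color and compares them entrywise. The relation does not depend on $H$.

\begin{theorem}\label{thmincl}
Let $\fm$ be adapted to $w$ and let $\fn$ be adapted to $u$. The following
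conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item $N_u\subset N_w$.
\item $\mathrm{Hom}_U(N_u,N_w)\neq0$.
\item $L_u$ is a subquotient of $N_w$.
\item $Wu\cap\cT(\fm)\neq\varnothing$.
\item $\fn\trianglelefteq\fm$.
\end{enumerate}
Consequently, $L_u\cong L_w$ if and only if $N_u=N_w$, if and only if
$h^\fn\in Wh^\fm$.
\end{theorem}

\begin{proof}
Condition (a) implies (b) and (c), and each of these implies $N_w(\chi_u)\neq0$. The
latter is equivalent to (a) by \eqref{eqsocle}, and to (d) by Theorem~\ref{thmbasis}.
Take $H$ so large that $N_w=N_{h^\fm}$ and $N_u=N_{h^\fn}$. If (a) holds, then some
$\sigma h^\fn$ lies in $\cT(\fm)$ by Theorem~\ref{thmbasis}, and (e) follows from (H1)
and (H2).

To deduce (a) from (e), we show that $N_{h^\fn}\subset N_S$ for every $S\in\cT$ such
that $S_a\leq H+k-i_a$ for all $a$ and $\sigma h^\fn\leq S$ for some $\sigma\in W$.
The second condition says that, for each color and each $n$, the tableau $S$ has at
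least as many entries $\geq n$ of this color as $h^\fn$ has. We use induction on
$\sum_aS_a$. If $S\in Wh^\fn$, there is nothing to prove.

Otherwise, choose a color on which the multisets of entries of $S$ and $h^\fn$ differ,
in the lowest possible row. This is not the top row. Let $n$ be the largest integer
whose multiplicities in these multisets differ. Its multiplicity is larger in $S$.
Choose $a$ of this color with $S_a=n$. As $n\leq H+k-i_a$, property (H1) shows that
every $b\to a$ with $h^\fn_b=n$ has a successor in $\fn$. Thus, counting positions $b$,
\begin{displaymath}
|\{b\to a:S_b=n\}|=|\{b\to a:h^\fn_b=n\}|\leq|\{b\sim a:h^\fn_b=n\}|<|\{b\sim a:S_b=n\}|.
\end{displaymath}
By Corollary~\ref{cormove}(b), we have $N_{S-e_a}\subset N_S$. In the chosen color,
$S$ has strictly more entries $\geq n$ than $h^\fn$. So $S-e_a$ still satisfies both
conditions, and the induction hypothesis applies.
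\end{proof}

The last assertion of Theorem~\ref{thmincl} is a criterion for isomorphism of canonical
modules. For $\mathfrak{gl}_n$, that problem was first solved in \cite{SW}.

\subsection{Necessary and sufficient conditions for simplicity}\label{s4.4}

We call $\fm$ {\em unlinked} if $h_a\leq h_b$ whenever $a\to b$ and $b$ is the first
element of its chain. Let $w^0\in\cT$ be the tableau all of whose entries outside the
top row are equal to $\min_{b\in I_k}z_b$.

\begin{theorem}\label{thmsimple}
Let $w\in\cT$ be arbitrary and let $\fm$ be adapted to $w$. Then $N_w$ is simple if
and only if $\fm$ is unlinked. In all cases, the socle of $N_w$ is the simple module
$N_{w^0}=L_{w^0}$.
\end{theorem}

\begin{proof}
The tableau $w^0$ lies in $\cT(\fn)$ for every decomposition $\fn$. By
Theorem~\ref{thmincl}, we have $N_{w^0}\subset N_u$ for all $u\in\cT$. By
Proposition~\ref{propupper} and \eqref{eqsocle}, every non-zero submodule of $N_w$
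contains some such $N_u$. So $N_{w^0}$ is simple and is the socle of $N_w$.

Assume that $\fm$ is unlinked. We show that it is adapted to $w^0$, so that
$N_w=N_{w^0}$ by Proposition~\ref{propnormal}. List the top row with $z_a$ decreasing,
and then the rows $I_{k-1},\dots,I_1$, each with $h_a$ increasing. Assume that the
chains built before reaching $a\in I^\circ$ are final parts of chains of $\fm$. Let $b$
be the first element of one of them, with $a\to b$. Either $b$ has no predecessor in
$\fm$, or $b^-$ is $a$ or comes after $a$ in the list. In both cases $h_b\geq h_a$. If
$a^+$ exists, we may therefore choose its chain. If not, then there is no such $b$ by
(H1), and $a$ starts a new chain.

Conversely, assume that $a\to b$, that $b$ is first in its chain and that $h_b<h_a$.
Detach the part of the chain of $a$ which ends at $a$, and put it in front of $b$. The
new decomposition $\fn$ satisfies $h^\fn\leq h^\fm$, with strict inequality at $a$. By
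Lemma~\ref{lemall} and Theorem~\ref{thmincl}, the module $N_{h^\fn}$ is a proper
non-zero submodule of $N_w$.
\end{proof}

In particular, $M$ is simple if and only if there is no pair $a\to b$. The ``if'' part
is \cite[Theorem~11]{EMV}. In general, Theorem~\ref{thmbasis} applied to $w^0$ gives a
basis of the socle of $M$. Simplicity of this socle was proved, for $\mathfrak{gl}_n$,
in \cite{FGRZ2}.

\subsection{Central quotients of $\Gamma$}\label{s4.5}

The center of $U$ is the algebra of symmetric polynomials in the variables of the top
row. Indeed, a central element acts $\Gamma$-linearly on $\Gamma$. As this action is
faithful by \cite[Corollary~3]{EMV}, the element lies in $\Gamma$. An element of
$\Gamma$ commutes with all $X_i^\pm$ exactly when it is fixed by all $\varphi_a$.

\begin{corollary}\label{corgamma}
For every maximal ideal $\mathfrak{z}$ of the center of $U$, the left $U$-module
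$\Gamma/\mathfrak{z}\Gamma$ is simple.
\end{corollary}

\begin{proof}
A proper submodule corresponds to a proper $U$-stable ideal
$J\supset\mathfrak{z}\Gamma$. Choose $v$, $z$ and $w$ so that $\chi_w(J)=0$. Then all
elements of $N_w$ vanish on $J$. Let $\fm$ be adapted to $w$. By Theorem~\ref{thmbasis}
and \eqref{eqsocle}, the ideal $J$ vanishes on $v+\cT(\fm)$. This set is Zariski dense
in the affine space of points with the same top row as $v+w$, since $\cT(\fm)$ consists
of all lattice points of a translated cone of full dimension. The ideal of this affine
space in $\Gamma$ is $\mathfrak{z}\Gamma$. Hence $J=\mathfrak{z}\Gamma$.
\end{proof}

For $\mathfrak{gl}_n$, one has $X_i^-(1)=1$. So $\Gamma/\mathfrak{z}\Gamma$ is a
Whittaker module, and this case also follows from Kostant's theorem \cite{Ko}.

\section{Composition multiplicities}\label{s5}

\subsection{Orbits and permutations}\label{s5.1}

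Let $V=\CC^I$. For a color $\kappa$, let $V_\kappa$ be the span of the $e_a$ of this
color. For $T\in\cT$, let $\cF^T$ be the filtration of $V$ by the subspaces
$\cF^T_n=\mathrm{span}\{e_a:T_a\geq n\}$. Let $\sE\subset\mathrm{End}(V)$ be the span of
the matrix units $e_a\mapsto e_b$, where $a\to b$. Let $\mathbf{K}$ be the product of
the groups $GL(V_\kappa)$ over the colors outside the top row. In the analogous product
over the colors of the top row, let $\mathbf{P}$ be the stabilizer of all the subspaces
$\mathrm{span}\{e_a:a\in I_k,\ z_a\geq n\}$. The group $\mathbf{K}\times\mathbf{P}$ acts
on $\sE$ by conjugation.

For a decomposition $\fm$, define $\xi_\fm\in\sE$ by $\xi_\fm(e_a)=e_{a^+}$ if $a^+$
exists, and $\xi_\fm(e_a)=0$ otherwise. Let $\cO_\fm$ be its orbit. To describe all
orbits, append to each top space $V_\kappa$ the sequence of surjections onto its
quotients by the above subspaces. Orbits then become isomorphism classes of
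representations of a union of equioriented quivers of type $A$. Such a representation
is a direct sum of interval modules, and is determined by the ranks of compositions of
its maps. Hence every orbit is some $\cO_\fm$, and these ranks separate the orbits.
Stabilizers are groups of units of algebras, so they are connected.

If $h^\fn\in Wh^\fm$, then $\cO_\fn=\cO_\fm$. Indeed, the multisets of heights in the
various colors determine the number of chains with given height and given first color.
So $\fm$ and $\fn$ differ by a permutation which preserves colors and $z$.

Let $V_i$ be the span of the $e_a$ in row $i$, and let
$V_{\leq i}=V_1\oplus\dots\oplus V_i$. Let $\eta$ be the tableau of heights of the
decomposition into one-element chains. Split $V=\bigoplus_\nu V^\nu$ according to the
value $\nu$ of $v_a$. The relative position of the two flags
\begin{displaymath}
(V_{\leq i})_i\qquad\text{and}\qquad(1+\xi_\fm)\cF^\eta
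\end{displaymath}
is a double coset in the Weyl group of $\prod_\nu GL(V^\nu)$, which is a product of
symmetric groups. Denote by $y(\fm)$ the longest element of this double coset. We write
$P_{y,y'}$ for Kazhdan-Lusztig polynomials, and $\IC(\cO)$ for the intersection
cohomology complex of $\overline{\cO}$. The next lemma is a variant of Zelevinsky's
construction \cite{Ze2}.

\begin{lemma}\label{lemzel}
The stalk of $\IC(\cO_\fn)$ at $\xi_\fm$ has total dimension $P_{y(\fm),y(\fn)}(1)$. It
is concentrated in degrees congruent to $\dim\cO_\fn$ modulo $2$.
\end{lemma}

\begin{proof}
Everything is a product over $\nu$, so we may assume that $v$ is constant, provided that
we allow empty rows. The terms of $\cF^\eta$ are the spaces $V_{\leq j}$, for $j<k$, and
the spaces $V_{\leq k-1}\oplus V'$, where $V'$ runs through the flag in $V_k$ stabilized
by $\mathbf{P}$. For a flag $\Phi$ of the same type, let $\Phi^j$ be the term which
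corresponds to $V_{\leq j}$. Let $\mathcal{Y}$ be the variety of those flags for which
$\Phi^j\subset V_{\leq j+1}$ for all $j<k$. It is closed and is stable under the
stabilizer $\mathbf{Q}$ of $(V_{\leq i})_i$.

Let $\mathcal{Y}^\circ\subset\mathcal{Y}$ be the open subset where each $\Phi^j$ is
complementary to $V_{j+1}\oplus\dots\oplus V_k$. There $\Phi^j$ is the direct sum of
$\Phi^{j-1}$ and the graph of a unique map $V_j\to V_{j+1}$. Hence
$\mathcal{Y}^\circ\cong\sE\times GL(V_k)/\mathbf{P}$, and the map
\begin{displaymath}
\zeta:GL(V_k)\times\sE\to\mathcal{Y},\qquad(g,\xi)\mapsto g(1+\xi)\cF^\eta,
\end{displaymath}
is a principal $\mathbf{P}$-bundle over $\mathcal{Y}^\circ$. In particular, it is smooth.

For $i\leq j<k$, the intersection of $V_{\leq i}$ with $(1+\xi)V_{\leq j}$ has
codimension in $V_{\leq i}$ equal to the rank of $\xi^{j+1-i}:V_i\to V_{j+1}$. For its
intersection with $(1+\xi)(V_{\leq k-1}\oplus V')$, the codimension is the rank of
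$\xi^{k-i}:V_i\to V_k/V'$. All other intersections of terms of the two flags have constant
dimension. So the non-empty preimages of $\mathbf{Q}$-orbits under $\zeta$ are exactly
the sets $GL(V_k)\times\cO$. Smooth pullback preserves intersection cohomology complexes
up to shift. It remains to apply \cite{KL}: the local intersection cohomology of the
Schubert variety indexed by $y'$, along the cell indexed by $y$, vanishes in odd degrees
and has Poincar\'e polynomial $P_{y,y'}$.
\end{proof}

\subsection{Webster's theorem}\label{s5.2}

For $T\in\cT$, the orbit $\mathrm{Fl}_T=\mathbf{K}\cdot\cF^T$ is a product of partial
flag varieties. The variety
\begin{displaymath}
\widetilde{\sE}_T=\{(\cF,\xi)\in\mathrm{Fl}_T\times\sE\,:\,
\xi\cF_n\subset\cF_n\text{ for all }n\}
\end{displaymath}
is a vector bundle over $\mathrm{Fl}_T$. The projection
$\pi_T:\widetilde{\sE}_T\to\sE$ is proper and $\mathbf{K}\times\mathbf{P}$-equivariant.
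By the decomposition theorem and connectedness of stabilizers, the derived direct image
$\pi_{T*}\CC$ is a direct sum of shifts of the complexes $\IC(\cO)$.

The following statement is \cite[Theorem~B]{We1}, written in our notation and combined
with the description of simple modules over convolution algebras in
\cite[Theorem~8.6.12]{CG}. It applies to $U$ because $U$ is the quantized Coulomb branch
algebra of a linear quiver, see \cite[Subsection~3.5]{Wk} and \cite[Subsection~1.3]{We1}.
Taking restricted duals passes from left to right modules.

\begin{theorem}[Webster]\label{thmweb}
The simple Gelfand-Zeitlin modules $L$ with $L(\chi_T)\neq0$ for some $T\in\cT$ are, up
to isomorphism, in bijection with those orbits $\cO$ for which a shift of $\IC(\cO)$ is a
summand of some $\pi_{T*}\CC$. If $L(\cO)$ corresponds to $\cO$, then
$\dim L(\cO)(\chi_T)$ is the total multiplicity of the shifts of $\IC(\cO)$ in
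$\pi_{T*}\CC$.
\end{theorem}

\subsection{The multiplicity formula}\label{s5.3}

\begin{theorem}\label{thmKL}
Let $\fm$ be adapted to $w$ and let $\fn$ be adapted to $u$. Then $N_w$ has finite
length, all its composition factors are canonical modules of tableaux in $\cT$, and
\begin{displaymath}
[N_w:L_u]=P_{y(\fm),y(\fn)}(1).
\end{displaymath}
\end{theorem}

\begin{proof}
{\bf Step~1.} We compute the cohomology of the fiber $\pi_T^{-1}(\xi_\fm)$.

The stalk of $\pi_{T*}\CC$ at $0$ is $H^*(\mathrm{Fl}_T)$, which is even. Each $\IC(\cO)$
has a non-zero stalk at $0$. By the parity statement in Lemma~\ref{lemzel}, all stalks of
$\pi_{T*}\CC$ are therefore even. So the total Betti number of the fiber is its Euler
characteristic.

The diagonal torus which rescales each chain of $\fm$ by its own scalar fixes $\xi_\fm$,
and has distinct weights on each $V_\kappa$. Its fixed points in $\mathrm{Fl}_T$ are thus
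the $\cF^S$, where $S\in WT$. Such a point lies in the fiber if and only if
$S\in\cT(\fm)$. Hence
\begin{equation}\label{eqfiber}
\dim H^*\big(\pi_T^{-1}(\xi_\fm)\big)=|WT\cap\cT(\fm)|.
\end{equation}
This holds for every decomposition $\fm$. Let $p(\fm,\cO)$ be the total dimension of the
stalk of $\IC(\cO)$ at $\xi_\fm$. By \eqref{eqfiber} and Theorems~\ref{thmbasis}
and~\ref{thmweb},
\begin{equation}\label{eqchar}
\dim N_w(\chi_T)=\sum_{\cO}p(\fm,\cO)\dim L(\cO)(\chi_T)\qquad\text{for all }T\in\cT.
\end{equation}

{\bf Step~2.} We show that the image of $\pi_u$ is $\overline{\cO_\fn}$.

By \eqref{eqfiber}, Lemma~\ref{lemall} and Theorem~\ref{thmincl}, a point $\xi_{\fn'}$
lies in this image if and only if $\fn\trianglelefteq\fn'$. The image is closed,
irreducible and invariant, so it equals $\overline{\cO_{\fn'}}$ for some $\fn'$, and
$\fn\trianglelefteq\fn'$. The image of $\pi_{h^{\fn'}}$ contains $\xi_{\fn'}$, hence
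$\overline{\cO_{\fn'}}$, and hence $\xi_\fn$. Therefore $\fn'\trianglelefteq\fn$ as well.
It follows that $h^{\fn'}\in Wh^\fn$ and $\cO_{\fn'}=\cO_\fn$.

{\bf Step~3.} We identify the composition factors.

By Step~2, a shift of $\IC(\cO_\fn)$ occurs in $\pi_{u*}\CC$, and
$L(\cO)(\chi_u)\neq0$ implies $\cO\subset\overline{\cO_\fn}$. By Lemma~\ref{lemall}, this
applies to every $\fn$. Thus $L(\cO)$ is defined for every orbit, and the functions
$T\mapsto\dim L(\cO)(\chi_T)$ are linearly independent by triangularity.

Every simple subquotient of $N_w$ is one of the finitely many modules $L(\cO)$, and all
$N_w(\chi_T)$ are finite dimensional. So $N_w$ has finite length, and \eqref{eqchar} gives
$[N_w:L(\cO)]=p(\fm,\cO)$.

Finally, let $L_u\cong L(\cO)$. As $L_u$ is a quotient of $N_u$, we have
$p(\fn,\cO)\neq0$ and so $\cO_\fn\subset\overline{\cO}$. As $L_u(\chi_u)\neq0$, we have
$\cO\subset\overline{\cO_\fn}$. Hence $L_u\cong L(\cO_\fn)$, and the theorem follows from
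Lemma~\ref{lemzel}.
\end{proof}

Choose one decomposition for each orbit. The matrix $\big(P_{y(\fm),y(\fn)}(1)\big)$ is
then unitriangular. If $(Q_{\fm,\fn})$ is its inverse and $\fm$ is adapted to $w$, then
Theorems~\ref{thmbasis} and~\ref{thmKL} give the character formula
\begin{displaymath}
\dim L_w(\chi_T)=\sum_{\fn}Q_{\fm,\fn}\,|WT\cap\cT(\fn)|,\qquad T\in\cT.
\end{displaymath}

The module $M$ corresponds to $\xi_\fm=0$. For example, let $k=3$ and
$\lambda_1\leq\lambda_2$, and let $v$ be $0$ on $I^\circ$ and $1/2$ on $I_3$. The orbits
are the sets of $\lambda_2\times\lambda_1$ matrices of a fixed rank $r$. The closure of
such an orbit has a small resolution whose fiber over $0$ is the Grassmannian of subspaces
of codimension $r$ in $\CC^{\lambda_1}$. So the corresponding simple module occurs in $M$
with multiplicity $\binom{\lambda_1}{r}$, and $M$ has length $2^{\lambda_1}$.

\end{document}
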